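\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\newcommand{\p}[1]{\medskip\noindent{\em #1}}

\title[The least entropy forced by three orbits]{On the least entropy forced by three periodic orbits on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A torus homeomorphism isotopic to the identity has positive entropy if it has three periodic orbits with noncollinear rotation vectors. We prove the optimal form of this theorem of Llibre and MacKay: if the periods are $p,q,r$, then the entropy is at least the logarithm of the largest root of
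$(t^p-1)(t^q-1)(t^r-1)(t^{p+q+r}-1)=4t^{p+q+r}$.
The monodromies of the Borromean rings complement attain the bound. This determines, for every Farey triangle, the least entropy of a homeomorphism with that rotation set.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of $T^2=\R^2/\Z^2$ that is isotopic to the identity, and fix a lift $\tilde f$ to $\R^2$. If a point of period $m$ has a lift $w$ with $\tilde f^m(w)=w+v$, then $v/m$ is the \emph{rotation vector} of its orbit. The \emph{rotation set} is the compact convex set of all limits of sequences $(\tilde f^{n_i}(w_i)-w_i)/n_i$ with $n_i\to\infty$; see \cite{MZ}.

Llibre and MacKay \cite{LlM} proved that three periodic orbits with noncollinear rotation vectors force the topological entropy $h(f)$ to be positive. This raises the problem of how much entropy is forced. Kwapisz \cite{Kw} bounded $h(f)$ from below in terms of the size of the rotation set, and Le Calvez and Tal \cite{LCT} gave another approach to positivity. For circle maps of degree one, the least entropy with a given rotation interval was found exactly by Alsed\`a, Llibre, Ma\~nosas and Misiurewicz \cite{ALMM}. On the torus, as far as we know, the least entropy had not been found for any rotation set with nonempty interior.

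Given $p,q,r>0$, let $\beta(p,q,r)$ be the root $t>1$ of
\[ (t^p-1)(t^q-1)(t^r-1)(t^{p+q+r}-1)=4t^{p+q+r}. \]
With $t=e^{2\theta}$, this equation reads
\begin{equation}\label{E:beta}
4\sinh(p\theta)\sinh(q\theta)\sinh(r\theta)\sinh((p+q+r)\theta)=1.
\end{equation}
So the root is unique, and it is a decreasing function of each of $p,q,r$.

The first theorem bounds the entropy in terms of the three periods alone.

\begin{theorem}\label{T:lower}
Let $f$ be a homeomorphism of $T^2$ isotopic to the identity. If $f$ has orbits of periods $p,q,r$ with noncollinear rotation vectors, then
\[ h(f)\geq \log\beta(p,q,r). \]
\end{theorem}

The second theorem says that the bound cannot be improved. A \emph{Farey triangle} with \emph{denominators} $p,q,r>0$ is a triangle with vertices $v_1/p$, $v_2/q$, $v_3/r$, where $(v_1,p)$, $(v_2,q)$, $(v_3,r)$ is a basis of $\Z^3$. One exists whenever $\gcd(p,q,r)=1$.

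\begin{theorem}\label{T:sharp}
For every Farey triangle with denominators $p,q,r$, there is a homeomorphism of $T^2$ isotopic to the identity whose rotation set is this triangle, whose entropy is $\log\beta(p,q,r)$, and which has orbits of periods $p,q,r$ realizing the vertices.
\end{theorem}

Franks proved that a rational extreme point or rational interior point $v/m$ of the rotation set is realized by an orbit of period dividing $m$ \cite{Fr1,Fr2}. So Theorem~\ref{T:lower} applies to every rotation set with nonempty interior, and the two theorems together give the following.

\begin{corollary}\label{C:triangle}
Among homeomorphisms whose rotation set is a given Farey triangle with denominators $p,q,r$, the least entropy is $\log\beta(p,q,r)$.
\end{corollary}

For example, three fixed points with noncollinear rotation vectors force entropy at least $\log\beta(1,1,1)=\log((3+\sqrt5)/2)$, and this value occurs. For the triangle with vertices $(0,0)$, $(1,0)$, $(0,1/r)$, the least entropy is asymptotic to $2\log(r)/r$.

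\bigskip

\noindent{\bf Rotation vectors as homology classes.} The mapping torus $V$ of $f$ is a $3$-torus, and the lift $\tilde f$ identifies $H_1(V)$ with $\Z^2\times\Z$. An orbit of period $m$ and rotation vector $v/m$ gives a closed orbit $\gamma$ of the suspension flow with class $[\gamma]=(v,m)$. We do not distinguish between the two orbits, and we write $a\in H^1(V)$ for the last coordinate, so that $a(\gamma)$ is the period. Two orbits are \emph{parallel} if they have the same rotation vector, that is, proportional classes. Three rotation vectors are noncollinear exactly when the three classes are linearly independent.

If $O$ is a finite invariant set, we write $h(f;O)$ for the least entropy in the isotopy class of $f$ relative to $O$. It is zero if the Nielsen--Thurston representative has no pseudo-Anosov component, and otherwise it is the logarithm of the largest dilatation \cite{FLP,Bo1}. Our pseudo-Anosov maps may have $1$-pronged singularities at marked points, and a regular point is said to have two prongs.

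\bigskip

\noindent{\bf Entropy and 3-manifolds.} As Leininger and Margalit \cite{LM} did for short geodesics in moduli space, we treat a pseudo-Anosov map as one class in the fibered cone of a $3$-manifold. We simplify the manifold by Dehn filling. Here the filling amounts to forgetting all but two orbits. If those two still force positive entropy, we get the bound from a Lefschetz formula and from the variation of the dilatation over the cone. If they do not, we use a boundary class of the cone to choose a third orbit. A covering space then unwinds this orbit into a standard model, which we call a ladder, and the dilatation of a ladder is governed by a linear recurrence.

The maps in Theorem~\ref{T:sharp} all come from one fibered face of one manifold, the complement of three coordinate circles in $T^3$. This manifold is also the complement of the Borromean rings. For torus maps isotopic to a Dehn twist, a correspondence between pairs of orbits and fibrations of the Whitehead link complement was established by Pinsky \cite{Pi}. The forcing of a single unknotted orbit on the torus was studied by Parwani \cite{Pa}.

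\section{Fibered cones}\label{S:cones}

Let $\Sigma$ be a torus or a compact annulus. Let $g:\Sigma\to\Sigma$ be isotopic to the identity, and pseudo-Anosov relative to a finite subset of the interior. Let $V$ be its mapping torus. Write $C\subset H_1(V;\R)$ for the closed cone spanned by the closed orbits, and $C^*$ for the set of cohomology classes that are positive on $C\setminus\{0\}$.

The following collects results of Thurston \cite{Th}, Fried \cite{Fd1,Fd2,Fd3} and Matsumoto \cite{Ma}, applied to the complement of the marked orbits; see also \cite{Mc}.

\begin{theorem}\label{T:cone}
With the above notation, the following hold.
\begin{itemize}
\item The cone $C$ is spanned by finitely many closed orbits, and it contains all homology directions of the flow. In particular, for the torus, the rotation set is the slice $C\cap\{a=1\}$.
\item A class lies in $C^*$ if and only if its restriction to the complement of the marked orbits lies in the open fibered cone containing $a$.
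\item Each primitive integral $u\in C^*$ is dual to a cross section of the flow, with pseudo-Anosov return map. A closed orbit $\gamma$ has period $u(\gamma)$ for this map, and its number of prongs does not depend on $u$.
\item The dilatation extends to a continuous function $\Lambda$ on $C^*$ with $\Lambda(su)=\Lambda(u)^{1/s}$, and $\log\Lambda$ is strictly convex.
\end{itemize}
\end{theorem}

Since $V$ is $T^3$ or $T^2\times I$, each of these cross sections is homeomorphic to $\Sigma$, and its return map is isotopic to the identity. Let $\pi(\gamma)$ be the number of prongs of an interior orbit $\gamma$. The Euler--Poincar\'e formula holds in every cross section, and the classes of cross sections span $H^1(V;\R)$. We conclude that
\begin{equation}\label{E:euler}
\sum_{\pi(\gamma)=1}[\gamma]=\sum_{\pi(\gamma)\geq3}(\pi(\gamma)-2)[\gamma]+\sum_\delta[\delta],
\end{equation}
where $\delta$ runs over the closed orbits in $\partial V$ at which unstable prongs end. The left side is nonzero. For the annulus this is because each boundary circle has a prong, and for the torus it is because $g$ is not Anosov.

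For the rest of this section $\Sigma$ is the torus. We need two results on classes in the boundary of $C^*$. Let $V^\circ$ be obtained from $V$ by blowing up each orbit with $\pi(\gamma)\neq2$ to a boundary torus. The first result is due to Landry, Minsky and Taylor. The surface in it is carried by the veering triangulation of $V^\circ$, and so is norm-minimizing \cite{LMT1} and transverse to the flow \cite{LMT2}.

\begin{theorem}\label{T:transverse}
Let $u\in H^1(V;\Z)$ be nonnegative on $C$. The restriction of $u$ to $V^\circ$ is dual to a properly embedded surface $S^\circ$, positively transverse to the flow, with $\chi(S^\circ)=-\sum_{\pi(\gamma)\neq2}u(\gamma)$. On the torus coming from $\gamma$, the boundary of $S^\circ$ consists of $u(\gamma)$ meridians if $u(\gamma)>0$. If $u(\gamma)=0$, it is a null-homologous and possibly empty family of curves parallel to the closed orbits in that torus.
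\end{theorem}

The second result is due to Cooper, Long and Reid \cite{CLR}.

\begin{theorem}\label{T:CLR}
Let $S$ be a closed surface transverse to the suspension flow of a pseudo-Anosov map of a closed surface without $1$-prongs. If some orbit misses $S$, then the intersection of $S$ with the suspended unstable foliation has a closed leaf.
\end{theorem}

We combine these to find an orbit that lies on a torus.

\begin{lemma}\label{L:simple}
Let $R$ be an extreme ray of $C$, and let $u$ be a primitive integral class that vanishes on $R$ and is positive on $C\setminus R$. Let $x,y$ be closed orbits whose classes are not in $R$. There is a torus $S\subset V$ dual to $u$ that meets $x\cup y$ in $u(x)+u(y)$ points, and there is a closed orbit $z$ with $[z]\in R$ that is isotopic in $V\setminus(x\cup y)$ to a curve in $S$.
\end{lemma}

\begin{proof}
Take $S^\circ$ from Theorem~\ref{T:transverse}, and recover $V$ by attaching solid tori to $V^\circ$. Cap the meridians in $\partial S^\circ$ by disks, and join the other boundary curves in oppositely oriented pairs by disjoint annuli. This gives a closed surface $S$ dual to $u$, with $\chi(S)=0$, that meets $x$ and $y$ only positively.

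Regular closed orbits are dense, so each component of $S$ is crossed positively by one of them and is nonzero in homology. Hence no component is a sphere, and all components are nonseparating tori in $T^3$. They are therefore incompressible and parallel. Since $u$ is nonnegative on closed orbits, each component is dual to $u$. Thus $S$ is a single torus. Its fundamental group is the direct summand $\ker u$ of $\Z^3$, so every essential simple closed curve in $S$ has a primitive class.

Suppose that we attached an annulus, in the solid torus around an orbit $z$. Then $u(z)=0$. A boundary curve of the annulus lies in $S$, and it is a cable of $z$ with positive winding number. Its class is primitive, so it is isotopic to $z$ in the solid torus.

Otherwise, collapsing the boundary tori makes $S$ transverse to the flow in $V$. It misses the closed orbits with class in $R$. By residual finiteness, $V$ has a finite regular cover branched exactly over the $1$-pronged orbits. Theorem~\ref{T:CLR} applies in this cover, and gives a closed curve transverse to the flow in an unstable leaf. Such a leaf contains exactly one closed orbit, and the curve is homotopic to a nonzero multiple of it. Hence $u$ vanishes on this orbit, and the orbit misses the preimage of $S$.

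Projecting to $V$, we get a closed leaf $c\subset S$ in an unstable half-leaf of a closed orbit $z$ with $u(z)=0$. Since $[c]$ is primitive, $c$ and $z$ cobound an embedded annulus in this half-leaf. The annulus misses $x$ and $y$.
\end{proof}

\section{Three facts about periodic orbits}\label{S:facts}

The first fact is a form of Brouwer's lemma on translation arcs.

\begin{lemma}\label{L:brouwer}
Let $g$ be a pseudo-Anosov map of $T^2$ isotopic to the identity. If some closed orbit has class $kc$ with $c\in\Z^3$ and $k\geq2$, then there is a closed orbit with at least two prongs whose class divides $c$.
\end{lemma}

\begin{proof}
Write $c=(v,m)$. The plane homeomorphism $\tilde g^m-v$ has isolated fixed points, and it has a periodic point that is not fixed. By Brouwer's lemma \cite{Br}, it has a fixed point of positive index. A $1$-pronged fixed point has index zero.
\end{proof}

The second fact is the unremovability theorem of Asimov--Franks and Hall \cite{AF,Ha}; see also \cite{Bo1,Bo2}.

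\begin{theorem}\label{T:persist}
Let $O$ be a finite invariant set of a homeomorphism $f$ of $T^2$, and let $g$ be the Nielsen--Thurston representative of $f$ relative to $O$. Let $\gamma\not\subset O$ be a periodic orbit of $g$ in the interior of a pseudo-Anosov component. Then $f$ has a periodic orbit $\gamma'$, homologous to $\gamma$, such that the isotopy classes of $f$ relative to $O\cup\gamma'$ and of $g$ relative to $O\cup\gamma$ are conjugate by a homeomorphism fixing $O$.
\end{theorem}

The third fact says that forgetting a $1$-prong strictly lowers the entropy. It is well known.

\begin{lemma}\label{L:strict}
Let $g$ be a pseudo-Anosov map of a torus or annulus with dilatation $\lambda$. If a nonempty finite invariant set $O$ omits an interior $1$-pronged point, then $h(g;O)<\log\lambda$.
\end{lemma}

\begin{proof}
Regard the boundary circles as punctures. In the conformal structure defined by its quadratic differential, $g$ is $\lambda^2$-quasiconformal. If it were extremal relative to $O$, then by Teichm\"uller's theorem this differential would have all of its interior poles in $O$. So $g$ is isotopic relative to $O$ to a $K$-quasiconformal map with $K<\lambda^2$, and $h(g;O)\leq\frac12\log K$.
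\end{proof}

We will also use two observations about a Nielsen--Thurston reduction of $f$ relative to a union of orbits.

\begin{enumerate}
\item[(R1)] If a reducing curve bounds a disk in $T^2$, then the suspension of the disk is a solid torus. A marked orbit with $j$ points in the disk has class $j$ times that of the core.
\item[(R2)] If a reducing curve is essential in $T^2$, then its suspension is a nonseparating torus that misses the marked orbits. So their classes lie in a plane.
\end{enumerate}

\section{Ladders}\label{S:ladders}

In this section we estimate the dilatation for a family of model manifolds, and we prove Theorem~\ref{T:sharp}.

Let $E$ be a compact annulus with one interior point removed. A \emph{block} is a copy of $E\times S^1$, and its \emph{fibers} are the oriented circles $\{\ast\}\times S^1$. A \emph{ladder} is an orientable manifold
\[ N=B_1\cup\dots\cup B_{2k}, \]
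together with an oriented knot $\zeta\subset N$, of the following form. The $B_j$ are blocks, indexed modulo $2k$, and $B_j$ is glued to $B_{j+1}$ along a torus $T_j$. The fibers $c_j$ and $c_{j+1}$ of these two blocks form a basis of $H_1(T_j)$. The knot $\zeta$ passes through the blocks in order. It meets each block in one arc, which projects homeomorphically to an arc joining the two boundary circles of $E$.

A fibered integral class that is $d$ times a primitive class is assigned the $d$th root of the dilatation of the primitive class.

\begin{proposition}\label{P:ladder}
Let $(N,\zeta)$ be a ladder with $2k$ blocks. Suppose that $a\in H^1(N;\Z)$ is positive on $\zeta$, and that $a(c_j)$ alternates between positive values $p$ and $q$. Then $a$ is a fibered class of $N\setminus\zeta$ with pseudo-Anosov monodromy, and its dilatation $\Lambda$ satisfies
\[ \Lambda\geq\beta(p,q,a(\zeta)/k). \]
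Equality holds if $N$ is the complement of two linear circles in $T^3$ and $\zeta$ is a third linear circle, with the three classes forming a basis of $H_1(T^3)$.
\end{proposition}

\begin{proof}
We build a flow on $N$, and use it to compare the transverse measures of some arcs in the tori $T_j$.

\p{The flow.} Take the gluing maps to be linear. On the base of each block, choose a vector field $Z$ that is a nonnegative multiple of the field running straight across the annulus, and that vanishes only at the puncture, to high order. We arrange that the projection of $\zeta$ is a trajectory. One trajectory of $Z$ enters the puncture, and one leaves it.

Represent $a$ by a closed $1$-form $\omega$ that is, in each block, the sum of $a(c_j)$ times the angle form of $S^1$ and a closed form pulled back from $E$. Since $a(\zeta)>0$, we may add the differential of a function, pulled back from $E$ in each block, so that $\omega$ is positive along $\zeta$ and in the transverse direction of a thin collar of each $T_j$.

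Now choose a vector field on which $\omega=1$, which is tangent to $\zeta$, which crosses these collars in the transverse direction, and which projects in each block to a positive multiple of $Z$. This can be done locally by adding a multiple of the fiber direction, and then globally because the conditions are convex. The resulting flow is a suspension flow for the class $a$, and $\zeta$ is a closed orbit. Let $\psi$ be the monodromy of $N\setminus\zeta$.

\p{The monodromy is pseudo-Anosov.} Adjacent blocks have different fibers, so the $T_j$ are the JSJ tori of $N$. Thus $N$ is not Seifert fibered, and $\psi$ is not periodic. Moreover, every incompressible torus in $N$ is parallel to a cusp or to some $T_j$.

Suppose that $\psi$ has a reducing curve, and view this curve in the fiber of $N$. If it bounds a disk, then $[\zeta]$ is a proper multiple of another class. If it is peripheral, then $\zeta$ is homotopic into a cusp. In the remaining case, a neighborhood of its suspension is bounded by tori that miss $\zeta$ and are parallel to some $T_j$. Each case is impossible, because $\zeta$ crosses $T_j$ exactly once.

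\p{Measures of arcs.} The orbit space of the flow in the universal cover of $N\setminus\zeta$ is the universal cover $\widetilde S$ of a fiber. Each cusp of $\widetilde S$ determines a point in the $\R$-tree dual to an invariant foliation of $\psi$. The \emph{measure} of an arc between two cusps is the distance between these points. We choose the foliation for which a deck transformation $\gamma$ multiplies measures by $\Lambda^{a(\gamma)}$.

If two arcs cross exactly once, then the corresponding segments in the tree intersect. The four-point condition then gives the familiar tropical Ptolemy relation: the sum of their measures is the larger of the two total measures obtained by resolving the crossing.

Fix a lift of $\zeta$ to the infinite cyclic cover determined by $a$. It crosses lifts of the tori $T_j$ in order, where now $j\in\Z$. For a given $j$, put
\[ \xi=\Lambda^{-a(c_j)},\qquad \eta=\Lambda^{-a(c_{j+1})}. \]
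Identify the universal cover of $T_j$ with $\R^2$, so that $\zeta$ meets it in $\Z^2$ with the chosen lift at the origin, and so that translations by $(1,0)$ and $(0,1)$ represent $-c_j$ and $-c_{j+1}$. These translations multiply measures by $\xi$ and $\eta$, respectively. A component of the preimage of $T_j\setminus\zeta$ in the universal cover of $N\setminus\zeta$ separates, and the flow crosses it in one direction, so it embeds in $\widetilde S$. Hence two paths in $\R^2\setminus\Z^2$ that cross once have lifts in $\widetilde S$ that cross once.

The orbits that come out of the cusp of $B_j$ meet $T_j$ in a fiber of $B_j$. We may take its lifts to be the horizontal lines at half-integer heights. As we move left along one of these lines, the time function tends to $+\infty$, so the backward orbit meets a fixed level ever deeper in the cusp. Thus a leftward ray on such a line converges to a cusp of $\widetilde S$. In the same way, the orbits that go into the cusp of $B_{j+1}$ give the vertical lines at half-integer abscissas, and an upward ray on such a line converges to a cusp. So any path that ends at lattice points or in such rays has a measure.

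We will use the following paths, and we denote their measures by the same letters.
\begin{itemize}
\item $A_j$ is the segment from $(0,0)$ to $(1,0)$.
\item $U_j$ goes from $(0,0)$ up to $(0,\frac12)$, and then left. Similarly, $D_j$ goes down to $(0,-\frac12)$, and then left.
\item $R_j$ goes from $(0,0)$ right to $(\frac12,0)$, and then up. Similarly, $L_j$ goes left to $(-\frac12,0)$, and then up.
\item $G_j$ comes from the left to $(\frac12,-\frac12)$, goes up to $(\frac12,\frac12)$, and returns to the left.
\end{itemize}

The segment from $(0,0)$ to $(0,1)$ runs along a fiber of $B_{j+1}$. It slides along $\zeta$ to the path $A_{j+1}$, so the two have the same measure. The projection of $\zeta$ and the two trajectories through the puncture cut the base of $B_{j+1}$ into two disks. Over each disk there is just one homotopy class of arcs from $\zeta$ to the cusp. Therefore
\begin{equation}\label{E:sides}
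\{U_{j+1},D_{j+1}\}=\{R_j,L_j\}.
\end{equation}
Here $U_{j+1}$ is the arc on the side to which $-c_{j+2}$ points. For linear circles in $T^3$, the product structure identifies $c_{j+2}$ with $c_j$, and so $U_{j+1}=R_j$.

\p{The recurrence.} We claim that if one of the paths below crosses a half-integer horizontal line exactly once, then its measure is the sum of the measures of its two halves, each completed by the leftward ray on that line. Indeed, let $P$ be the point of the tree given by this ray. Consider the path that comes from the left along the line to abscissa $n$, and then drops to the lattice point just below. It is a translate of $U_j$, so its measure is a constant times $\xi^n$. For large $n$ it crosses the given path once. So the segment in the tree determined by the given path meets arbitrarily short segments starting at $P$. It therefore contains $P$, which proves the claim.

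Applying the claim to the segment from $(0,0)$ to $(0,1)$ gives
\begin{equation}\label{E:A}
A_{j+1}=U_j+\eta D_j.
\end{equation}
Applying it to $R_j$ at height $\frac12$ gives $R_j=U_j+M$, where $M$ is the measure of the upper half. Applying it to that half at height $\frac32$ gives $M=\eta G_j+\eta M$. The upper half of $L_j$ is the translate of the upper half of $R_j$ by $(-1,0)$. Hence
\begin{equation}\label{E:RL}
R_j=U_j+\frac{\eta}{1-\eta}\,G_j,\qquad L_j=U_j+\frac{\eta}{\xi(1-\eta)}\,G_j.
\end{equation}
Finally, the Ptolemy relation for $A_j$ and $G_j$ is
\[ A_j+G_j=\max\{U_j+\xi D_j,\ D_j+\xi U_j\}. \]
We use this relation with $j+1$ in place of $j$, which interchanges $\xi$ and $\eta$. By \eqref{E:sides} and the inequality $L_j\geq R_j$, it says that $A_{j+1}+G_{j+1}=L_j+\eta R_j$. Substituting \eqref{E:A} and \eqref{E:RL}, we find
\[ G_{j+1}=\frac{\eta(1+\xi\eta)}{\xi(1-\eta)}\,G_j+\eta(U_j-D_j). \]
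By \eqref{E:sides} and \eqref{E:RL} for $j-1$, we also have
\[ |U_j-D_j|=L_{j-1}-R_{j-1}=\frac{\xi(1-\eta)}{\eta(1-\xi)}\,G_{j-1}. \]
Therefore
\begin{equation}\label{E:recurrence}
G_{j+1}+\sigma_jG_{j-1}\geq\alpha_jG_j,\qquad
\alpha_j=\frac{\eta(1+\xi\eta)}{\xi(1-\eta)},\quad \sigma_j=\frac{\xi(1-\eta)}{1-\xi}.
\end{equation}
Equality holds for linear circles in $T^3$, since then $U_j=R_{j-1}\leq D_j$.

\p{Conclusion.} The coefficients in \eqref{E:recurrence} have period two in $j$, and $\sigma_j\sigma_{j+1}=\xi\eta$. Add the inequality for $j+1$, the inequality for $j-1$ multiplied by $\sigma_j$, and the inequality for $j$ multiplied by $\alpha_{j+1}$. The result is $G_{j+2}+\xi\eta\,G_{j-2}\geq\tau G_j$, where
\[ \tau=\alpha_j\alpha_{j+1}-\sigma_j-\sigma_{j+1}=1+\xi\eta+\frac{4\xi\eta}{(1-\xi)(1-\eta)}. \]

Put $\rho=\Lambda^{a(\zeta)/k}$. Going once along $\zeta$ multiplies all measures by $\rho^k$, so the sequence $\rho^{-i}G_{2i}$ has period $k$. It is not identically zero. Otherwise every $G_j$ would vanish by \eqref{E:recurrence}, and $U_j$ would be independent of $j$ by \eqref{E:sides} and \eqref{E:RL}. But $U_{j+2k}=\rho^kU_j$, and $U_j>0$ because this arc joins distinct cusps.

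Summing over one period now gives $\rho+\xi\eta/\rho\geq\tau$. Equivalently,
\[ (1-\xi)(1-\eta)(1-\rho^{-1})(1-\xi\eta\rho^{-1})\geq4\xi\eta\rho^{-1}, \]
which says that $\Lambda\geq\beta(p,q,a(\zeta)/k)$. For linear circles in $T^3$, every step was an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Choose disjoint linear circles $x,y,z$ in $\R^3/\Z^3$ with classes $(v_1,p)$, $(v_2,q)$, $(v_3,r)$. Two linear tori parallel to both $x$ and $y$ cut the complement of $x\cup y$ into two blocks, and we get a ladder with $\zeta=z$ and $k=1$. By Proposition~\ref{P:ladder}, the fibration by the last coordinate has a pseudo-Anosov monodromy $f$, with $p+q+r$ marked points and entropy $\log\beta(p,q,r)$. The map $f$ is isotopic to the identity on $T^2$, and for a suitable lift its marked orbits have the three given classes.

Every integral class that is positive on $x$, $y$ and $z$ is represented by a linear fibration transverse to the three circles. These classes span a convex cone containing $a$, so they lie in a single fibered cone. By Theorem~\ref{T:cone}, the cone $C$ is spanned by $[x]$, $[y]$, $[z]$, and the rotation set is the given triangle.
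\end{proof}

\section{The lower bound I}\label{S:zero}

We now use Lemma~\ref{L:simple} and Proposition~\ref{P:ladder} to prove Theorem~\ref{T:lower} in the case where two of the orbits, taken by themselves, force no entropy.

\begin{proposition}\label{P:zero}
Let $f$ be a pseudo-Anosov map of $T^2$, isotopic to the identity, with dilatation $\lambda$. Let $x,y,z_0$ be closed orbits with independent classes and periods $p,q,r$. If $[x]$ and $[y]$ are primitive and $h(f;x\cup y)=0$, then $\lambda\geq\beta(p,q,r)$.
\end{proposition}

\begin{proof}
There are four steps.

\p{Straightening $x$ and $y$.} Consider the Nielsen--Thurston reduction of $f$ relative to $x\cup y$. By (R1), no reducing curve bounds a disk. The class is not periodic, since a periodic map isotopic to the identity is conjugate to a translation and has only one rotation vector. So the reducing curves cut $T^2$ into annuli. Each annulus contains marked points, and its return map is conjugate to a rotation.

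The marked orbits in one cycle of annuli are parallel. Hence there are exactly two cycles, one containing $x$ and one containing $y$. The suspension of each cycle is a copy of $T^2\times I$, and the marked orbit is a simple closed curve in a level torus. We can therefore identify $V$ with $\R^3/\Z^3$ so that $x$ and $y$ are linear circles. Two parallel linear tori, which we call the \emph{walls}, cut $V_0=V\setminus(x\cup y)$ into blocks $B_x$ and $B_y$, with fibers parallel to $x$ and $y$. Let $b\in H^1(V;\Z)$ be dual to a wall, with $b(z_0)\geq1$.

\p{Choosing the third orbit.} The ratio $b/a$ attains its maximum over $C\setminus\{0\}$ on an extreme ray $R$. The maximum is at least $1/r$, so $R$ contains neither $[x]$ nor $[y]$. Choose $u$, $S$ and $z$ as in Lemma~\ref{L:simple}. Then
\begin{equation}\label{E:speed}
a(z)\leq r\,b(z).
\end{equation}
A linear torus dual to $u$ meets $x\cup y$ in $u(x)+u(y)$ points, and it gives a fiber of $V_0$. The surface $S\cap V_0$ has the same class and the same Euler characteristic, so it is isotopic to this fiber \cite{Th}. After an ambient isotopy of $V_0$, which we also apply to the flow, we may assume that $z$ lies in a linear torus $S$.

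The torus $S$ meets each block in a finite cover of its base. Give the two bases hyperbolic metrics with geodesic boundary and one cusp, and pull these metrics back to $S$. Isotope $z$ in $S\cap V_0$ to meet the walls minimally, say in $2k$ points. Each of the two walls has algebraic intersection number $\pm b(z)$ with $z$, so $k\geq b(z)$. We may further arrange that each of the $2k$ arcs of $z$ crosses thin collars of the walls monotonically, and otherwise follows a geodesic perpendicular to the boundary, or a nearby parallel copy of one.

\p{Unwinding the third orbit.} Take an arc of $z$ in $B_x$. At each of its endpoints, attach the loop in the wall that is parallel to $y$. These two loops, joined by the arc, generate together with the fiber a subgroup of $\pi_1(B_x)$. The corresponding cover of $B_x$ is a circle bundle over a hyperbolic surface. The fundamental group of this surface is generated by two boundary elements with distinct axes. So its convex core is a pair of pants, and the common perpendicular of the axes projects to an embedded arc in it.

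Thus the cover deformation retracts to a block, in which the arc of $z$ lifts to an arc lying over an embedded arc of the base. Both boundary tori of this block have fundamental group $\langle[x],[y]\rangle$. We do the same for the arcs in $B_y$, with $x$ and $y$ interchanged. Gluing the $2k$ covers in the cyclic order of the arcs, we obtain a space containing a ladder $(N,\zeta)$, where $\zeta$ maps homeomorphically to $z$. The pullback of $a$ takes the values $p$ and $q$ alternately on the fibers, and the value $a(z)$ on $\zeta$.

This space extends to a covering $\widehat V\to V_0$. Along each unused boundary component, attach the cover of the adjacent block that has the same fundamental group as the component, and repeat. Each new piece deformation retracts to the component along which it is attached. Hence $N\setminus\zeta\to\widehat V\setminus\zeta$ is a homotopy equivalence.

\p{Comparing dilatations.} Lift the suspension flow of $f$ to $\widehat V$. Let $\widehat S$ be a component of the preimage of the fiber, and let $\hat f$ be the return map, which covers some power $f^d$. The surface $\widehat S\setminus\zeta$ has the fundamental group of a fiber of $N\setminus\zeta$. On this group $\hat f$ induces the same outer automorphism as the monodromy of the ladder, whose dilatation is $\Lambda^d$. The largest dilatation of a mapping class is the growth rate of the induced outer automorphism \cite{FLP}, so $\hat f$ has a pseudo-Anosov component on $\widehat S\setminus\zeta$ with dilatation $\Lambda^d$.

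Choose essential simple closed curves $c$ and $c'$ in this component that are piecewise linear for the flat structure of $f$, and in general position. The projection of $\hat f^n(c)$ to $T^2$ has a fixed number of linear pieces, of length $O(\lambda^{dn})$. So it crosses the projection of $c'$ at most $O(\lambda^{dn})$ times, and the same bound holds for the crossings of $\hat f^n(c)$ with $c'$. The geometric intersection number of these two curves grows like $\Lambda^{dn}$. Therefore $\Lambda\leq\lambda$.

By \eqref{E:speed} we have $a(z)/k\leq r$. So Proposition~\ref{P:ladder} gives
\[ \lambda\geq\Lambda\geq\beta(p,q,a(z)/k)\geq\beta(p,q,r).\qedhere \]
\end{proof}

\section{A Lefschetz formula}\label{S:lefschetz}

Let $g$ be a pseudo-Anosov map of $T^2$ isotopic to the identity. We call a closed orbit \emph{odd} if it has an odd number of prongs. We call it \emph{twisted} if it has an even number of prongs and its return map turns them by an odd number of steps. Both properties depend only on the flow, and not on the cross section.

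The next lemma comes from comparing Lefschetz numbers in the orientation cover, a method used for dilatation bounds by Lanneau and Thiffeault \cite{LT}.

\begin{lemma}\label{L:lefschetz}
Let $e$ be the number of points on odd orbits, and let $\lambda$ be the dilatation of $g$. The power series
\[ P(t)=\prod_{\gamma\text{ odd}}(1-t^{a(\gamma)})\prod_{\gamma\text{ twisted}}\frac{1-t^{a(\gamma)}}{1+t^{a(\gamma)}} \]
is a polynomial of degree $e$. It satisfies $t^eP(1/t)=P(t)$ and $P(1/\lambda)=0$.
\end{lemma}

\begin{proof}
The double cover that orients the foliations is branched over the $e>0$ odd points. Let $\hat g$ be the lift that preserves the orientations of the foliations, and let $B$ be its action on the anti-invariant part of the first homology. Then $B$ is a symplectic map of a space of dimension $e$, and $\lambda$ is an eigenvalue. It suffices to show that $P(t)=\det(1-tB)$.

The Lefschetz numbers are $L(g^n)=0$ and $L(\hat g^n)=-\tr B^n$. So
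\[ \tr B^n=2L(g^n)-L(\hat g^n). \]
We compute the contribution of a fixed point of $g^n$ with $\pi$ prongs to the right side. Its index is $1-\pi$ if the prongs are fixed, and $1$ if they are not.

If $\pi$ is odd, then the point has one lift, with $2\pi$ prongs, and these are fixed exactly when the prongs below are fixed. The contribution is $2(1-\pi)-(1-2\pi)$ or $2-1$, and both equal $1$. If $\pi$ is even and the prongs turn by an even number of steps, then both lifts are fixed and the contribution is $0$. If $\pi$ is even and they turn by an odd number of steps, then the lifts are exchanged and the contribution is $2$. This last case occurs exactly when the orbit is twisted and $n$ is an odd multiple of its period. Substituting in $\det(1-tB)=\exp(-\sum_n t^n\tr B^n/n)$ gives the product.
\end{proof}

\section{The lower bound II}\label{S:positive}

In this section we treat the remaining case and finish the proof of Theorem~\ref{T:lower}.

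Let $f$ be a pseudo-Anosov map of $T^2$ isotopic to the identity. Let $m_1$ be the least period of an orbit. Let $m_2$ be the least $m$ for which there are two nonparallel orbits of period at most $m$. A \emph{short pair} is a pair $(x,y)$ of nonparallel orbits with periods $m_1$ and $m_2$. For such a pair:
\begin{enumerate}
\item[($\ast$)] every orbit has period at least $m_1$, and every orbit not parallel to $x$ has period at least $m_2$.
\end{enumerate}
By Lemma~\ref{L:brouwer}, it follows that $[x]$ and $[y]$ are primitive.

\begin{proposition}\label{P:positive}
If $h(f;x\cup y)>0$ for every short pair $(x,y)$, then the dilatation of $f$ is greater than $\beta(m_1,m_2,m_2)$.
\end{proposition}

\begin{proof}
There are finitely many short pairs. Choose one that minimizes $h(f;x\cup y)$, and let $g$ be the Nielsen--Thurston representative relative to $x\cup y$. By (R1), no reducing curve bounds a disk. So $g$ has a pseudo-Anosov component $\Sigma$ that is an annulus or the whole torus. In the first case the return map preserves both boundary circles, so Section~\ref{S:cones} applies to it. We always measure periods by $a$.

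By Theorem~\ref{T:persist}, property ($\ast$) holds for the orbits of $g$ in the interior of $\Sigma$. Call such an orbit \emph{free} if it has at least two prongs. The choice of $(x,y)$ has the following consequence.
\begin{enumerate}
\item[($\ast\ast$)] Suppose that $\Sigma$ contains both $x$ and $y$. Then we cannot replace a $1$-pronged member of $(x,y)$ by a free orbit of the same period and still have a nonparallel pair.
\end{enumerate}
Indeed, by Lemma~\ref{L:strict} the new pair would force less entropy than $(x,y)$, and by Theorem~\ref{T:persist} the same would be true of a short pair for $f$.

\p{The singular orbits.} Let $X$ be the sum of the classes of the $1$-pronged orbits in $\Sigma$, so that $X$ is $[x]$, $[y]$, or $[x]+[y]$. We claim that $X$ is a sum of classes of free orbits, with at least two terms if $\Sigma$ is an annulus.

By \eqref{E:euler}, it is enough to show that the class of each boundary orbit $\delta$ is a positive multiple of the class of a free orbit. Consider $g^{a(\delta)}$ on the annulus. The boundary circle that meets $\delta$ has negative fixed point index, equal to minus its number of prongs. The total index of its Nielsen class in the unmarked annulus is zero, because the map is isotopic to an irrational rotation. The other boundary circle and the $1$-pronged points have index at most zero. So the Nielsen class contains a point of a free orbit, and the claim follows.

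Suppose that $X=[x]$ or $X=[y]$. By ($\ast$), the sum has only one term. In the second case, we use here that some term is not parallel to $x$. So $\Sigma$ is the torus, and some free orbit has class $X$. This contradicts ($\ast\ast$).

Hence $X=[x]+[y]$. Some term of the sum is not parallel to $x$, and by ($\ast$) and ($\ast\ast$) its period exceeds $m_2$. The other terms then have total period less than $m_1$, so there are none. We conclude that $\Sigma$ is the torus, and that $g$ has exactly three singular orbits. They are the $1$-pronged orbits $x$ and $y$, and a $3$-pronged orbit of period $n=m_1+m_2$ and class $[x]+[y]$.

No orbit other than $x$ is parallel to $x$. For otherwise, using Lemma~\ref{L:brouwer} if necessary, we would find a free orbit with class $[x]$, contrary to ($\ast\ast$). Thus every twisted orbit has period greater than $m_2$, again by ($\ast$) and ($\ast\ast$).

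\p{The polynomial.} The polynomial $P$ of Lemma~\ref{L:lefschetz} has degree $2n$. By the previous paragraph,
\[ P(t)\equiv1-t^{m_1}-t^{m_2}-2\sum_{\gamma\text{ twisted}}t^{a(\gamma)}\pmod{t^{n+1}}. \]
By symmetry, this determines $P$. It is obtained from
\begin{align*}
W(t)&=1-t^{m_1}-t^{m_2}-t^{n+m_1}-t^{n+m_2}+t^{2n}\\
&=(1-t^{m_1})(1-t^{m_2})(1+t^n)-2t^n
\end{align*}
by subtracting $2(t^\ell+t^{2n-\ell})$ for each twisted orbit of period $\ell<n$, and $2t^n$ for each twisted orbit of period $n$.

We claim that some twisted orbit has period at most $n$. Suppose not, and let $b\neq0$ be an integral class that vanishes on $x$ and $y$. On the cone $C$ of $g$, the ratio $b/a$ is bounded. So for all small rational $\epsilon$, the class $u=a+\epsilon b$ lies in $C^*$ and is greater than $n$ on every twisted orbit. It agrees with $a$ on the three odd orbits. If $du$ is the primitive integral class on its ray, then the above computation shows that the cross section dual to $du$ has polynomial $W(t^d)$. Hence $W(1/\Lambda(u))=0$. By continuity, $\Lambda(a+\epsilon b)$ is constant for small $\epsilon$. This contradicts the strict convexity in Theorem~\ref{T:cone}, and proves the claim.

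It follows that $P(t)\leq W(t)-2t^n$ for all $t>0$. Let $\lambda$ be the dilatation of $g$, and put $s_i=\frac12m_i\log\lambda$. Evaluating at $t=1/\lambda$ gives
\begin{equation}\label{E:pair}
2\sinh(s_1)\sinh(s_2)\cosh(s_1+s_2)\geq1.
\end{equation}
If $2\sinh(s_2)\leq1$, then $\cosh(s_1+s_2)\leq\cosh(2s_2)\leq\frac32$, and the left side is at most $\frac34$. So $2\sinh(s_2)>1$, and
\[ \sinh(s_1+2s_2)=\sinh(s_1)+2\sinh(s_2)\cosh(s_1+s_2)>\cosh(s_1+s_2). \]
Combining these two inequalities with \eqref{E:pair}, we get
\[ 4\sinh(s_1)\sinh(s_2)^2\sinh(s_1+2s_2)>1. \]
By \eqref{E:beta}, this means that $\lambda>\beta(m_1,m_2,m_2)$. The dilatation of $f$ is at least $\lambda$, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Order the periods so that $p\leq q\leq r$. As in \cite{LlM}, take the Nielsen--Thurston representative of $f$ relative to the three orbits, and collapse the outermost reducing disks to marked points. By (R1), the new marked orbits have the same three rotation vectors, and their periods divide $p,q,r$. By (R2), no reducing curves remain. The resulting map has more than one rotation vector, so it is not periodic. It is therefore pseudo-Anosov, and its entropy is at most $h(f)$. Since $\beta$ is decreasing, we may assume that $f$ itself is pseudo-Anosov, with dilatation $\lambda$.

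We have $m_1\leq p$ and $m_2\leq q\leq r$. Suppose that some short pair $(x,y)$ has $h(f;x\cup y)=0$. One of the three given orbits has a class independent of $[x]$ and $[y]$, and its period is at most $r$. So Proposition~\ref{P:zero} gives
\[ \lambda\geq\beta(m_1,m_2,r)\geq\beta(p,q,r). \]
If there is no such pair, then Proposition~\ref{P:positive} gives
\[ \lambda>\beta(m_1,m_2,m_2)\geq\beta(p,q,r).\qedhere \]
\end{proof}

\p{Remarks on the proof.} \emph{(1)} The orbit $z$ in Section~\ref{S:zero} may turn back inside a block, and so cross the walls more often than its homology class requires. This does two things: it adds blocks to the ladder, and it can change the sign of the term $\eta(U_j-D_j)$ in the recurrence. Neither change weakens the estimate, which is why we never need to find an orbit that crosses the walls monotonically.

\medskip

\noindent\emph{(2)} We have determined the least entropy only for Farey triangles. For other rotation sets, Theorem~\ref{T:lower} gives a lower bound that we do not claim is optimal. The passage to a ladder discards all lifts of $z$ but one, and a sharp bound for larger polygons would presumably have to keep them.

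\end{document}
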